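# Homology Localization in Codimension Two: Tight Hardness of Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the smallest cycle in a $\mathbb Z_2$-homology class can be approximated. For every dimension $d\ge1$ and every $\varepsilon>0$, we prove that the minimal volume is NP-hard to approximate within $N^{1-\varepsilon}$, where $N$ is the number of simplices. This holds without weights, for $(d+2)$-manifolds linearly embedded in $\mathbb R^{d+2}$, and also for closed $(d+2)$-manifolds. For $d\ge2$ the manifold can be fixed to be $S^d\times D^2$ or $S^d\times S^2$. The exponent and the codimension are both best possible. The proof combines Song's recent hardness theorem for syndrome decoding with a geometric reduction that loses arbitrarily little in the exponent. We also show that the known factor 2 for the minimal diameter is optimal.

## 1. Introduction

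A homology class records that a space has a hole, but does not say where the hole is. Applications in graphics, shape analysis and data analysis therefore ask for a small cycle representing the class. Chen and Freedman [7] posed this *localization* problem over $\mathbb Z_2$, which is the coefficient field throughout this paper. They proved that it is NP-hard when cycles are measured by volume or by diameter. We ask how close to the optimum an efficient algorithm can get.

**Problem 1: Volume.** In a complex with $N$ simplices, any representative of a nonzero class is within a factor $N$ of the smallest one. Can an algorithm guarantee $N^{0.99}$, at least on a mesh in $\mathbb R^3$, or on a manifold whose topology is known in advance? We show that it cannot, unless P = NP.

**Problem 2: Diameter.** A cycle of minimal radius can be computed in polynomial time, and its diameter is at most twice the optimum [7]. We show that no smaller constant is achievable.

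**Restrictions.** A hardness result says more when its instances are simple. For the volume we impose three requirements.

- Every simplex counts as one; no weights are allowed.
- The complex is a manifold of dimension $d+2$, either closed or given with coordinates in $\mathbb R^{d+2}$.
- For $d\ge2$, the homeomorphism type does not depend on the instance.

**Related Works.** Chen and Freedman [8] strengthened their theorem by a reduction from the nearest codeword problem. They ruled out every constant factor for the volume, and for $d\ge2$ did so with bounded Betti number. Localization is NP-hard already on surfaces [6]. Borradaile, Maxwell and Nayyeri [4] excluded constant factors on surfaces under the Unique Games Conjecture. They also gave a randomized $O(\sqrt{\log N})$-approximation for $d$-cycles in $(d+1)$-manifolds. For $d=1$ the problem is solvable exactly in time $2^{O(\beta_1)}N^{O(1)}$ [5]. In general it is an instance of the nearest codeword problem, and so has an $O(N/\log N)$-approximation [2].

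Improving on a 2026 reduction by OpenAI, Song [15] proved that the binary nearest codeword and syndrome decoding problems of length $n$ are NP-hard to approximate within $n^{1-\varepsilon}$. Gao [10] gives an exposition and refinement. Inserting this theorem into the reduction of [8] gives a factor $N^c$ for some $c>0$. The exponent is diluted because the complex is polynomially larger than the code, and that reduction does not produce manifolds.

We borrow several ideas. Composing a decoding instance with itself goes back to Arora et al. [3], and replacing a variable by an expander to Papadimitriou and Yannakakis [14]. Tubes encode linear relations in [4, 7, 8]. Book embeddings of hypercubes appear in [9]. Triangulated spheres whose dual graphs are hard to cut were constructed by Loiskekoski and Ziegler [12] (see also [1]), and Hastings [11] combines cones with expanders to preserve the distance of quantum codes.

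**Contributions.**

- We prove $N^{1-\varepsilon}$-hardness for the volume in every dimension, under all the restrictions above (Theorem 2.4). The new ingredient is the reduction of Theorem 2.5, which does not depend on [15].
- We obtain the same factor for the smallest nonbounding cycle and the minimal homology basis when $d\ge2$, and for the smallest surface spanning a given curve in a triangulated 4-cube (Corollary 2.6).
- We prove that 2 is the approximation threshold for the diameter (Theorem 2.8).

## 2. Localization

The input is a simplicial complex $K$ with $N$ simplices and a cycle $z_0$ representing a class $h\in\mathsf H_d(K)$. We identify a chain with its set of simplices. See [13] for background.

### 2.1 Volume

**Definition 2.1 (Volume).** The volume $\operatorname{vol}(z)$ of a chain is the number of its simplices. We write $\operatorname{opt}(h)=\min_{z\in h}\operatorname{vol}(z)$.

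We reduce from the following problem.

**Problem 2.2 (Syndrome Decoding).** Given $A\in\mathbb Z_2^{m\times n}$ and $s\in\mathbb Z_2^m$, find the smallest Hamming weight $\kappa$ of a solution of $Ax=s$.

**Theorem 2.3 (Song [15]; see also [10, Theorem 1.1]).** *For every fixed $0<\delta<1$, given $A$, $s$ and $k$, it is NP-hard under deterministic many-one reductions to distinguish $\kappa\le k$ from $\kappa>n^{1-\delta}k$.*

By Gaussian elimination we may assume that the system is solvable, that $s\ne0$, and that $m\le n$. Thus $1\le\kappa\le n$. Instances with $k<1$, with $k\ge n^\delta$, or with bounded $n$ are trivial. Hence it is NP-hard to distinguish
$$\kappa\le n^\delta\qquad\text{from}\qquad\kappa\ge n^{1-\delta}.\tag{1}$$

**Theorem 2.4.** *Fix $d\ge1$ and $0<\varepsilon<1/2$. It is NP-hard to distinguish $\operatorname{opt}(h)\le N^\varepsilon$ from $\operatorname{opt}(h)\ge N^{1-\varepsilon}$, even if $K$ is restricted to either one of the following families:*

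*(a) triangulated compact $(d+2)$-manifolds with boundary, linearly embedded in $\mathbb R^{d+2}$ with rational vertices;*

*(b) triangulated closed orientable $(d+2)$-manifolds.*

*For $d\ge2$ we may also require that $K$ be homeomorphic to $S^d\times D^2$ in (a) and to $S^d\times S^2$ in (b), with $h$ the class of the first factor.*

Since $\varepsilon$ is arbitrary, no polynomial algorithm approximates $\operatorname{opt}(h)$ within $N^{1-\varepsilon}$ on these families, unless P = NP. The theorem follows from the next one, which is proved in Section 3.

**Theorem 2.5.** *There is an absolute constant $C$ with the following property. For fixed $d,t\ge1$, one can construct from $(A,s)$, in polynomial time, a pair $(K,h)$ of either kind in Theorem 2.4 such that*
$$n^t\le N\le O(n^{t+C}),\qquad \Omega(\kappa^t/\log n)\le\operatorname{opt}(h)\le O(n^C\kappa^t).$$
*The hidden constants depend only on $d$ and $t$.*

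*Proof of Theorem 2.4.* Take $t\ge(C+3)/\varepsilon$ and $\delta=1/t$, and let $n$ be large. Then $N\le n^{t+C+1}$. In the first case of (1), $\operatorname{opt}(h)\le n^{C+2}\le N^\varepsilon$. In the second,
$$\operatorname{opt}(h)\ge n^{t-2}\ge N^{(t-2)/(t+C+1)}\ge N^{1-\varepsilon}.\qquad\square$$

**Corollary 2.6.** *The following are NP-hard to approximate within $N^{1-\varepsilon}$, for every fixed $\varepsilon>0$:*

*(i) for $d\ge2$, the minimal volume of a nonbounding $d$-cycle, and the minimal total volume of a basis of $\mathsf H_d(K)$, for $K\subset\mathbb R^{d+2}$;*

*(ii) the minimal volume of a 2-chain with given boundary in a linear triangulation of $[-1,1]^4$.*

*Proof.* In (i), use $\mathsf H_d(S^d\times D^2)=\mathbb Z_2$. For (ii), apply the computation above to the barycentric subdivision of the complex in Proposition 3.4. $\square$

Theorem 2.4 is tight in three respects.

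- **The exponent.** Testing all chains with fewer than $k$ simplices takes time $N^{O(k)}$. It either finds the optimum or shows that $z_0$ is an $N/k$-approximation. So NP-hardness within a factor $N^{1-o(1)}$ would put NP in subexponential time.
- **The codimension.** In $(d+1)$-manifolds the factor $O(\sqrt{\log N})$ is achievable [4].
- **The topology.** For $d=1$ the problem is polynomial on any fixed space [5].

### 2.2 Diameter

**Definition 2.7 (Diameter).** The diameter of a cycle is the largest distance between two of its vertices, measured in the 1-skeleton of $K$.

The next theorem matches the 2-approximation of [7]. For $d\ge2$ it also applies to the basis of minimal diameter, which that paper asked about. As in [7], the reduction forces a cycle to pick a vertex from each of several sets.

**Theorem 2.8.** *Fix $d\ge1$ and give all edges length one. It is NP-hard to decide whether the minimal diameter of a cycle in $h$ is $1$ or at least $2$. For $d\ge2$ this holds with $\beta_d=1$.*

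*Proof.* Take a 3SAT formula with $m$ clauses, none containing complementary literals. Take a triangulated $d$-sphere of size $O(m)$ with pairwise disjoint $d$-simplices $\sigma_1,\dots,\sigma_m$. Let $J_i$ be a path on three new vertices, labelled by the literals of clause $i$. Replace each $\sigma_i$ by the join $\partial\sigma_i*J_i$. The resulting complex $K_0$ is homotopy equivalent to $S^d$. Let $h$ be its generator. Form $K$ by adding every missing edge that does not join complementary literals. For $d\ge2$ this leaves $\beta_d=1$.

Suppose the formula is satisfiable, and choose a true literal $u_i\in J_i$ for each $i$. The sphere with each $\sigma_i$ replaced by $\partial\sigma_i*u_i$ represents $h$ and has diameter 1.

All $(d+1)$-simplices lie in $K_0$, so every cycle in $h$ lies in $K_0$ and is nonbounding there. Deleting the vertices of one $J_i$ makes $K_0$ contractible. Hence the cycle contains a literal of every clause. If its diameter is 1, no two of these literals are complementary, and the formula is satisfiable. $\square$

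## 3. The Reduction

In this section we prove Theorem 2.5. We work with *cell complexes*, meaning finite complexes of convex polytopes in which every cell has $O(1)$ faces. Volume counts cells, and $\operatorname{opt}$ is defined in the same way for relative classes. All geometric computations take place in bounded dimension, on rational points with polynomially many bits. We use two standard facts.

- **Fact 1.** Let $f:(M,M_0)\to(L,L_0)$ be continuous. Suppose it sends each cell of $M$ into a cell of $L$, and each cell of $M_0$ into a cell of $L_0$. Then $\operatorname{opt}(f_*h)\le O(\operatorname{opt}(h))$.
- **Fact 2.** In the $r$-dimensional hypercube graph, a set $S$ of at most half the vertices has at least $|S|$ outgoing edges.

For Fact 1, assign to each cell the smallest cell containing its image. This is an acyclic carrier. So $f_*$ is induced by a chain map that sends each cell to a chain inside a single cell [13].

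In particular, barycentric subdivision changes both the size and $\operatorname{opt}$ only by constant factors. It therefore suffices to construct cell complexes.

### 3.1 One-Dimensional Classes

We first turn $(A,s)$ into a sparse linear system.

**Lemma 3.1.** *One can construct a system of $O(n^{t+2}\log n)$ equations over $\mathbb Z_2$, and a partition of its variables into at least $n^t$ groups, with the following properties.*

*(i) Each equation has one, two or three variables. Each variable occurs at least once and at most $O(\log n)$ times.*

*(ii) Every assignment violates at least $\kappa^t$ equations.*

*(iii) Some assignment is constant on each group, equals $1$ on $O(n^2\kappa^t)$ groups, and violates exactly $\kappa^t$ equations.*

*Proof.* We begin with a weighted system. Take the complete $n$-ary tree of height $t$, with the leaves at level 0 and a variable $x_v$ for each node. Impose $x_v=0$ with weight 1 at each leaf, and $x_v=1$ with weight $n^t$ at the root. For a node $v$ at level $\ell\ge1$ with children $v_1,\dots,v_n$, and for each row $j$, introduce partial sums $p_0,\dots,p_n$. Impose
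$$p_0=s_jx_v,\qquad p_i=p_{i-1}+A_{ji}x_{v_i}\quad(1\le i\le n),\qquad p_n=0,$$
each with weight $n^\ell$. The total weight is $O(n^{t+2})$.

If $x_v=1$ at level $\ell$, then the equations of the subtree of $v$ have violated weight at least $\kappa^\ell$. This is clear for a leaf. For an internal node, either one of its equations fails, at cost $n^\ell\ge\kappa^\ell$, or its children solve $Ax=s$. In the latter case at least $\kappa$ children equal 1, and induction applies. Taking the root equation into account, every assignment violates weight at least $\kappa^t$.

Conversely, set the root to 1. Give the children of each true node an optimal solution of $Ax=s$, give the children of each false node the value 0, and compute the partial sums. Then $O(n^2\kappa^t)$ variables are true, and only the $\kappa^t$ true leaves cause violations.

Now replace an equation of weight $w$ by $w$ copies. Replace a variable with $D$ occurrences by a group of $2^r$ variables, where $D\le2^r<2D$, using a different one for each occurrence. Identify the group with a hypercube, and add an equality along each edge. By Fact 2, resetting a group to its majority value does not increase the number of violations. The three properties follow. $\square$

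**Proposition 3.2.** *Theorem 2.5 holds for $d=1$ and family (a).*

*Proof.* We build a manifold $M\subset\mathbb R^3$ from the system of Lemma 3.1. Number the occurrences of variables in equations $a=1,2,\dots$ so that those of one variable are consecutive, and so are those of one group. Put $S_\rho(a,a')=[10a-\rho,\,10a'+\rho]^2$.

1. **Holes.** For each occurrence $a$, let $\gamma_a=\partial S_2(a,a)$. Let $\Lambda_a$ be the annulus between $\gamma_a$ and $\partial S_1(a,a)$, divided into four trapezoids.

2. **Rooms and Plates.** The *room* of a variable with occurrences $a,\dots,a'$ is $S_3(a,a')$ with the interiors of the squares $S_2(i,i)$, $a\le i\le a'$, removed. The *plate* of a group is defined in the same way from $S_4$. Distinct rooms are disjoint, and so are distinct plates. Triangulate the union $P$ of the plates, using only corners of squares as vertices, so that the rooms are subcomplexes. The *slab* is $(P\cup\bigcup_a\Lambda_a)\times[-1,0]$, with the product cells.

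3. **Pipes.** Let $a$ be the first occurrence in an equation. If there is a second occurrence $a'$, consider the path
$$(10a,10a,0)\to(10a,10a,10a')\to(10a',10a,10a')\to(10a',10a',10a')\to(10a',10a',0).$$
Run a hollow square pipe along it, with cross-section $\Lambda_a$ and mitred corners. The pipe joins $\Lambda_a\times\{0\}$ to $\Lambda_{a'}\times\{0\}$. As a cell complex, it is the product of $\Lambda_a$ with a path of four edges. If there is a third occurrence $a''$, join $\Lambda_a\times\{-1\}$ to $\Lambda_{a''}\times\{-1\}$ by the same construction, reflected below the slab.

Paths on the same side of the slab are at $\ell_\infty$-distance at least 10, so the pipes are disjoint. The slab and the pipes form a compact 3-manifold $M\subset\mathbb R^3$ with $O(n^{t+2}\log n)$ cells and at least $n^t$ plates. Identify $P$ with $P\times\{0\}$. Let $z_0$ be the sum of the loops $\gamma_a$ over the first occurrences of the equations with right-hand side 1, and let $h=[z_0]$.

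*Upper bound.* Take the assignment in Lemma 3.1(iii). Let $y$ consist of the true plates and of the outer walls of those pipes whose second end belongs to a true variable. For a pipe below the slab, extend the wall vertically up to $P$ at both ends. Then $z_0+\partial y$ consists of the outer squares of the true plates and one loop $\gamma_a$ for each violated equation. Its volume is $O(n^2\kappa^t)$.

*Lower bound.* Collapse the factor $[-1,0]$, and project every annular cross-section radially onto its outer square. This maps $M$, cell into cell, onto a 2-complex $L$. The complex $L$ consists of $P$ and one tube for each pipe, attached along the corresponding two loops. By Fact 1, it suffices to bound the volume of a cycle $z=z_0+\partial y$ in $L$.

An edge interior to a room or a tube lies in exactly two 2-cells and is not in $z_0$. So $y$ is constant on every room or tube that contains no edge of $z$. Assign to each variable the constant value on its room, or 0 if its room contains an edge of $z$.

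Consider an equation whose rooms and tubes contain no edge of $z$. The coefficient of an edge of $\gamma_{a'}$ shows that the first tube has the value of the second variable. Likewise, the other tube has the value of the third variable. The coefficient of an edge of $\gamma_a$ then shows that the equation is satisfied.

Each edge lies in at most one room, and in the tubes of at most one equation. So at most $O(\log n)\operatorname{vol}(z)$ equations are violated. Lemma 3.1(ii) gives $\operatorname{vol}(z)=\Omega(\kappa^t/\log n)$. $\square$

### 3.2 Replacing Weights by Subdivision

The pipes create many homology classes. For $d\ge2$ we avoid this by simulating weights with a subdivision, whose size is almost linear in the weights.

**Lemma 3.3.** *Let $L$ be a simplicial complex of dimension at most 3 whose triangles have integer weights $1\le w(F)\le W$, where $W\ge2$. In time polynomial in $W$ and the size of $L$, one can construct a linear subdivision $L'$ with the following properties.*

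*(i) Each edge is cut into $O(1)$ simplices, and each triangle $F$ into $O(w(F))$ simplices. A tetrahedron whose heaviest face has weight $w$ is cut into $O(w\log W)$ simplices.*

*(ii) Let $c$ be a 2-chain of $L$, with subdivision $c'$. For every 3-chain $y'$ of $L'$ there is a 3-chain $y$ of $L$ whose total weight satisfies*
$$w(c+\partial y)\le O(\log W)\operatorname{vol}(c'+\partial y').$$

*Proof.* Order the vertices of $L$. We draw a hypercube in each tetrahedron and connect it to the four faces.

1. **Marks.** Star each triangle $F$ at its barycenter $b_F$. Let $v_F$ be the first vertex of $F$. Place $w(F)$ *marks* in the open edge $b_Fv_F$.

2. **Pages.** Let $T$ be a tetrahedron with barycenter $o$ and first two vertices $v_0<v_1$. Let $r\ge1$ be minimal such that $2^r$ is at least the weight of every face of $T$. Cone the subdivided boundary of $T$ from $o$, and call $ov_0$ the *spine*. Then, $r$ times, star some tetrahedron containing the spine at its barycenter. Each step creates a new triangle containing the spine, called a *page*, and subdivides no existing triangle. Place $2^r$ equally spaced points in each of the open edges $ov_0$ and $ov_1$. Label those on the spine $0,\dots,2^r-1$ in order.

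3. **Arcs.** In page $j$, $1\le j\le r$, join each point $i$ to the point $i\oplus(2^j-1)$, where $\oplus$ is bitwise addition. As the arc, use the two other sides of the homothetic copy of the page whose base is the interval between these points. The pairing reflects each dyadic block of length $2^j$, so the intervals are nested or disjoint. Hence the arcs in one page are disjoint. The vectors $2^j-1$ form a basis of $\mathbb Z_2^r$, so all the arcs together form a hypercube.

4. **Wires.** For each face $F$ of $T$ we have $v_F\in\{v_0,v_1\}$. In the triangle $ob_Fv_F$, join the $i$-th mark to the $i$-th point of $ov_F$, both counted from $v_F$. If $v_F=v_1$, continue to the spine across the triangle $ov_0v_1$, parallel to $v_0v_1$. The wires from one face are pairwise disjoint.

No two segments cross. Triangulate every triangle, without further vertices, so that all drawn points are vertices and all drawn segments are edges. Then cone every tetrahedron of this construction from its barycenter. Call the result $L_1$, and let $L'$ be its barycentric subdivision. Each $T$ contains $O(r)$ of these tetrahedra, and each of them receives $O(2^r)$ simplices. This proves (i).

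For (ii), put $z'=c'+\partial y'$. A simplex of $L'$ is a flag of simplices of $L_1$. Call a simplex of $L_1$ *dirty* if it is the smallest member of the flag of some triangle of $z'$, and *clean* otherwise. Let $D_T$ and $D_F$ count the dirty simplices whose relative interiors lie in the interior of $T$ and of $F$, respectively. The sum of all these numbers is at most $\operatorname{vol}(z')$.

For a vertex $u$ of $L_1$ in $T$, let $y_T(u)$ be the coefficient in $y'$ of some tetrahedron of $L'$ that lies in $T$ and contains $u$. A triangle of $L'$ interior to $T$ lies in exactly two tetrahedra and is not in $c'$. This gives three observations.

- If $u$ is clean, then $y_T(u)$ does not depend on the choice. Indeed, the link of $u$ in $T$ is a sphere or a disc, so the tetrahedra in question are connected across interior triangles containing $u$. None of these triangles is in $z'$.
- If an edge $uv$ in $T$ and both its ends are clean, then $y_T(u)=y_T(v)$. Indeed, extend $uv$ to a flag $uv<\rho_2<\rho_3$ in $T$. The corresponding triangle is not in $z'$, and it separates a tetrahedron at $u$ from one at $v$.
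- If $u$ is a clean mark of $F$, then $c(F)+\sum_{T\supset F}y_T(u)=0$. The left side is the coefficient in $z'$ of any triangle in $F$ containing $u$.

Let $y(T)$ be the majority value of $y_T$ on the labelled points of the spine, and let $S_T$ be the minority set. Every arc leaving $S_T$ contains a dirty vertex or edge, and each simplex lies on at most $r$ arcs. By Fact 2, $|S_T|\le rD_T$.

Suppose $F\in c+\partial y$. By the third observation, each mark $u$ of $F$ is dirty or satisfies $y_T(u)\ne y(T)$ for some $T\supset F$. If $u$ is clean, its wire in that $T$ must contain a dirty simplex interior to $T$ or end in $S_T$. The wires from $F$ are disjoint, so
$$w(F)\le D_F+\sum_{T\supset F}\bigl(D_T+|S_T|\bigr)\le D_F+O(\log W)\sum_{T\supset F}D_T.$$
Summing over $F\in c+\partial y$ counts each $T$ at most four times. This proves (ii). $\square$

### 3.3 The Four-Dimensional Cube

Let $I=[-1,1]$ and $Q=I^2\times I\times I$, and let $\pi:Q\to I^2$ be the projection to the first factor. Put
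$$R=\partial I^2\times I\times I,\qquad\lambda=\partial I^2\times\{(0,-1)\}.$$
The group $\mathsf H_2(Q,R)\cong\mathsf H_1(R)=\mathbb Z_2$ has a generator $g$. Every 2-chain with boundary $\lambda$ represents $g$.

**Proposition 3.4.** *For an absolute constant $C$, one can construct a cell subdivision $Q'$ of $Q$ with between $n^t$ and $O(n^{t+C})$ cells, such that*

*(i) $\lambda$ is the boundary of a 2-chain of volume $O(n^C\kappa^t)$;*

*(ii) every relative cycle representing $g$ has volume $\Omega(\kappa^t/\log n)$.*

*Proof.* We build a triangulation of $Q$ and a map to a weighted 3-complex, and then pull back the subdivision of Lemma 3.3. In the first three steps, all sizes are bounded by a polynomial in $n$ that does not depend on $t$.

1. **Encoding the Matrix.** Let $A_1,\dots,A_n$ be the columns of $A$, and put $A_0=s$. Let $q_j=(j/2n,\,j^2/4n^2)$ for $0\le j\le m$, and $\eta=1/(16n^2)$. Let $P$ be $[-\frac34,\frac34]^2$ with the open squares $q_j+(-\frac\eta2,\frac\eta2)^2$, $1\le j\le m$, removed. For $0\le i\le n$ define the convex polygon
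$$\tau_i=\operatorname{conv}\bigl(\{q_0\}\cup\{q_j:(A_i)_j=1\}\bigr)+[-\eta,\eta]^2.$$
It contains hole $j$ in its interior if $(A_i)_j=1$. Otherwise it misses that hole, since the other points $q_k$ lie at least $4\eta$ above the tangent to the parabola at $q_j$, whose slope is between 0 and 1. So $\partial\tau_i$ has class $A_i$ in $\mathsf H_1(P)=\mathbb Z_2^m$.

   Put $a_i=i/2n$ and $Q_0=Q$. For $1\le i\le n$, take the disjoint boxes
$$Q_i=[-\tfrac12,\tfrac12]^2\times[a_i-\tfrac1{8n},a_i+\tfrac1{8n}]\times[\tfrac14,\tfrac12].$$
   Let $\phi_i:Q\to Q_i$ be the affine bijection that is increasing in each coordinate separately, and put $\lambda_i=\phi_i(\lambda)$. Let $U_i$ be the lateral surface of the convex hull of $\tau_i\times\{(a_i,0)\}$ and $\lambda_i$. These are disjoint annuli. Triangulate
$$\bigl(P\times[-\tfrac12,\tfrac12]\times\{0\}\bigr)\cup U_0\cup\dots\cup U_n$$
   so that the $\lambda_i$ are subcomplexes whose subdivisions correspond under the $\phi_i$. After a barycentric subdivision they are full subcomplexes. Let $Y$ be the 2-skeleton. The displayed space deformation retracts onto its first piece, so
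$$\lambda_0+\sum_{i=1}^nx_i\lambda_i\ \text{ bounds in }Y\iff Ax=s.\tag{2}$$
   Let $G$ be $Q$ with the interiors of $Q_1,\dots,Q_n$ removed. Then $Y\subset G$ and $Y\cap\partial Q_i=\lambda_i$ for $0\le i\le n$.

2. **Mapping to a Cone.** Let $\sigma$ be the square $I^2$, triangulated as the cone from its center over the subdivision of $\partial I^2$ given by $\lambda$. Attach abstract copies $\sigma_0,\dots,\sigma_n$ of $\sigma$ to $Y$ along $\lambda_0,\dots,\lambda_n$. Call the result $X$, and let $X^+$ be the cone over $X$.

   On $Y\cup\partial G$ define a map to $X$: the identity on $Y$, and $\pi\circ\phi_i^{-1}:\partial Q_i\to\sigma_i$ on each $\partial Q_i$. The definitions agree on $\lambda_i$. Triangulate $G$ so that $Y$ and $\partial G$ are subcomplexes, their union is full, and each simplex of the union maps affinely into a simplex of $X$. It suffices to cut by polynomially many hyperplanes and subdivide barycentrically. Send all other vertices to the apex and extend affinely. By fullness, the resulting map $G\to X^+$ sends each simplex affinely into a simplex.

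3. **Matching the Boundaries.** Transport the triangulations of the $\partial Q_i$ to $\partial Q$. Take a common simplicial subdivision, again using a hyperplane arrangement, and transport it back to each $\partial Q_i$. Extend it over $G$ by coning the remaining simplices from their barycenters, in order of increasing dimension. Now each $\phi_i$ is a simplicial isomorphism on the boundary.

4. **Nesting.** We define triangulations $Q^\ell$ of $Q$, weighted complexes $L^\ell$ each having a *top square*, and maps $f^\ell:Q^\ell\to L^\ell$. Let $Q^0$ be the cone from the origin over the triangulation of $\partial Q$. Let $L^0=\sigma$, with all weights 1, and $f^0=\pi$. For $\ell\ge1$, put
$$Q^\ell=G\cup\phi_1(Q^{\ell-1})\cup\dots\cup\phi_n(Q^{\ell-1}).$$
   Form $L^\ell$ from $X^+$ and $n$ copies of $L^{\ell-1}$, by identifying the top square of copy $i$ with $\sigma_i$. This is a simplicial complex, since $\sigma_i$ is full in $X^+$. Its top square is $\sigma_0$. The copies keep their weights, and the triangles of $Y$ get weight 1. The triangles of $\sigma_0$, and those containing the new apex, get weight $n^\ell$.

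   The map $G\to X^+$ and the copies of $f^{\ell-1}$ fit together to give $f^\ell$. It sends each simplex affinely into a simplex. On $\partial Q$ it is the projection $\pi$ onto the top square.

5. **Pulling Back.** Apply Lemma 3.3 to $L=L^t$ with $W=n^t$, and write $f=f^t$. The nonempty sets $\rho\cap f^{-1}(\rho')$, for $\rho\in Q^t$ and $\rho'\in L'$, are convex polytopes. Their faces and pairwise intersections have the same form, with $\rho$ and $\rho'$ replaced by faces. So they form a cell subdivision $Q'$ of $Q^t$.

*Size.* There are $n^{t-\ell}$ copies of $G$ at level $\ell$. Each maps into a copy of $X^+$ whose weights are at most $n^\ell$. By Lemma 3.3(i), each of its simplices is cut into $O(n^\ell\log n)$ cells. There are also $n^t$ copies of $Q^0$, whose simplices are cut into $O(1)$ cells each. The bounds on the size follow.

*Upper bound.* Let $x$ be an optimal solution of $Ax=s$. By (2), the triangulation of $G$ has a 2-chain $c_Y$, supported in $Y$, with boundary $\lambda_0+\sum x_i\lambda_i$. Let $c^0$ be the cone over $\lambda$ in $Q^0$, and put
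$$c^\ell=c_Y+\sum_{i:\,x_i=1}\phi_i(c^{\ell-1}).$$
Then $\partial c^\ell=\lambda$. The chain $c^t$ consists of $O(\kappa^t)$ copies of $c_Y$ and $c^0$. Each of its triangles maps into a triangle of weight 1, and so is cut into $O(1)$ cells. This proves (i).

*Lower bound.* We first show that a 2-chain $c$ of $L^\ell$ with the same boundary as the top square has weight at least $\kappa^\ell$. This is clear for $\ell=0$. Let $\ell\ge1$. If $c$ contains a triangle of $\sigma_0$ or a triangle at the newest apex, its weight is at least $n^\ell\ge\kappa^\ell$.

Otherwise $c=e+\sum_{i=1}^nc_i$, with $e$ in $Y$ and $c_i$ in the $i$-th copy of $L^{\ell-1}$. That copy is disjoint from $\lambda_0$ and from the other copies, and it meets $Y$ only in $\lambda_i$. So $\partial c_i$ is a cycle supported in $\lambda_i$, say $x_i\lambda_i$. Then $\partial e=\lambda_0+\sum x_i\lambda_i$, and (2) gives $Ax=s$. At least $\kappa$ of the $x_i$ equal 1. By induction each corresponding $c_i$ has weight at least $\kappa^{\ell-1}$, as required.

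Now let $\sigma_0$ be the top square of $L$, with subdivision $\sigma_0'$. The map $f:(Q',R)\to(L',\partial\sigma_0')$ satisfies the hypothesis of Fact 1. It takes $g$ to $[\sigma_0']$, because it equals $\pi$ on $\partial Q$. The subcomplex $\partial\sigma_0'$ has no triangles. So there is a 3-chain $y'$ with $\operatorname{vol}(\sigma_0'+\partial y')\le O(\operatorname{opt}(g))$. Lemma 3.3(ii) gives a 3-chain $y$ with
$$\kappa^t\le w(\sigma_0+\partial y)\le O(\log n)\operatorname{opt}(g).$$
This proves (ii). $\square$

### 3.4 Higher Dimensions and Closed Manifolds

*Proof of Theorem 2.5.* Proposition 3.2 covers family (a) for $d=1$. Let $d\ge2$, and give the cube $B=I^{d-1}$ its usual faces as cells. Consider the subcomplex
$$M=(Q'\times\partial B)\cup(R\times B)\ \subset\ Q'\times B.$$
After reordering coordinates, its underlying space is $\partial I^{d+1}\times I\times I\cong S^d\times D^2$. Its size is within a constant factor of that of $Q'$. Let $h$ be the generator of $\mathsf H_d(M)=\mathbb Z_2$.

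Fix a facet $\Phi$ of $B$. Send each cell $\rho\times\Phi$ to $\rho$, and all other cells to zero. This defines a chain map
$$\theta:\mathsf C_*(M)\to\mathsf C_{*-d+2}(Q',R).$$
Indeed, the only additional term in the image of a boundary comes from a cell $\rho\times B$, and such a cell has $\rho\subset R$.

Let $c$ be the chain of Proposition 3.4(i). Then
$$z=\partial(c\times B)=c\times\partial B+\lambda\times B$$
is a cycle in $M$ of volume $O(n^C\kappa^t)$. Its image $\theta(z)$ represents $g$, so $z$ represents $h$ and $\theta_*h=g$. Since $\theta$ does not increase volume, Proposition 3.4(ii) gives $\operatorname{opt}(h)=\Omega(\kappa^t/\log n)$.

To embed $M$ in $\mathbb R^{d+2}$, use the map
$$(x,u,v)\longmapsto\frac{(x,v)}{2+u},\qquad x\in\partial I^{d+1},\quad u,v\in I.$$
It is injective, because $\|x\|_\infty=1$ lets us recover $u$ from the image. It is projective with positive denominator, so it takes the cells to convex polytopes. The barycentric subdivision of the image belongs to family (a).

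Finally, let $d\ge1$ and let $M$ be the manifold constructed for family (a). Put $\widehat M=\partial(M\times I)$, with the product cells. This is a closed orientable $(d+2)$-manifold of comparable size. For $d\ge2$ it is $\partial(S^d\times D^3)=S^d\times S^2$. It contains $M$ as $M\times\{1\}$, and the projection retracts it onto $M$, cell into cell. By inclusion and Fact 1, the optimum of $h$ changes by at most a constant factor. The barycentric subdivision of $\widehat M$ belongs to family (b). $\square$

## 4. Future Problems

Two questions remain open.

**(1)** We have determined the exponent, but not the lower-order terms. The best known algorithm achieves $O(N/\log N)$. Does the Exponential Time Hypothesis exclude a factor $N/\log^cN$ for some constant $c$? Such a result would also apply to the nearest codeword problem.

**(2)** Our triangulations have vertices of large degree. Does Theorem 2.4 remain true for triangulations of $S^d\times D^2$ in which every vertex lies in a bounded number of simplices?
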